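\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\St}{\mathbb A}
\newcommand{\DD}{\mathcal D}
\newcommand{\II}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\BB}{\mathcal B_0}
\newcommand{\PE}{\widetilde{\mathbb E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\dens}{\overline D^{\#}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Delsarte Constants of Higher Order and the Exact Packing Density on Locally Compact Abelian Groups}
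\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Om$ be an open symmetric neighborhood of $0$ in a locally compact Abelian group $G$. Berdysheva and R\'ev\'esz proved that the Delsarte constant $\DD(\Om)$ is at most the reciprocal of the density of any set whose nonzero differences avoid $\Om$. We refine this inequality by a Lasserre type sequence $\DD=\DD_1\le\DD_2\le\cdots$, which converges to the reciprocal of the optimal packing density for all $G$ and $\Om$.

We then determine the worst case speed of convergence for relatively compact $\Om$. In groups of rank $d\le1$ a finite level is exact. In rank $d\ge2$ the error is $O(k^{-1/(d-1)})$. In every non-discrete group of rank $d$, in particular in $\R^d$, there is a single set whose error has this order for all $k$. In discrete groups the bound is optimal up to a power of $\log k$.
\end{abstract}

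\section{Introduction}

Throughout, $G$ is a locally compact Abelian (LCA) group with Haar measure $m_G$, and $\BB$ is the family of its relatively compact Borel sets. Functions are real-valued, $C_c(G)$ consists of the continuous functions of compact support, and $f\gg0$ means that $f$ is positive definite.

The letter $\Om$ always stands for an open $0$-symmetric neighborhood of $0$. We call $\La\subset G$ a \emph{packing} if $(\La-\La)\cap\Om\subset\{0\}$. For $\Om=H-H$ this says that the translates $H+\lambda$, $\lambda\in\La$, are disjoint. The Delsarte constant of $\Om$ is
$$
\DD(\Om):=\sup\Big\{\int_G f:\ f\in C_c(G),\ f\gg0,\ f(0)=1,\ \supp f_+\subset\Om\Big\}.
$$
The asymptotic uniform upper density of a measure $\nu\ge0$ is
$$
\overline D(\nu):=\inf_{C\text{ compact}}\ \sup_{V\in\BB}\frac{\nu(V)}{m_G(V+C)},
$$
and $\dens(\La)$ is the density of the counting measure of $\La$. The main theorem of Berdysheva and R\'ev\'esz \cite[Theorem 1.1]{BR}, an extension of the Cohn--Elkies bound \cite{CE}, states that
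\begin{equation}\label{BR}
\DD(\Om)\le\frac1{\dens(\La)}\qquad\text{for every packing }\La .
\end{equation}
Later work established duality for the Delsarte problem \cite{KLM,BFGRR} and carried the bound over to certain Gelfand pairs \cite{Wac}. However, \eqref{BR} can be strict even for the best $\La$. For $\Om=\{0,\pm1\}$ in $\Z/5\Z$ with the counting measure it reads $\sqrt5\le5/2$.

Our aim is to close this gap and to find out how many points must interact in order to reach a given accuracy. Let $N(V)$ be the largest cardinality of a packing contained in $V$. The \emph{packing density} of $\Om$ is
$$
\delta(\Om):=\inf\{N(V)/m_G(V):\ V\in\BB,\ m_G(V)>0\}.
$$
Let $\II_k$ be the space of nonempty packings with at most $k$ points. The $j$-point packings carry the topology coming from $G^j$, and $\II_k$ is the disjoint union of these spaces. A \emph{kernel of order $k$} is a continuous, symmetric, positive semidefinite kernel $K:\II_k\times\II_k\to\R$ such that $K(A+t,B+t)=K(A,B)$ for all $t\in G$, and $K(A,B)=0$ unless $A-B$ lies in a fixed compact set.

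\begin{definition}
The Delsarte constant of order $k$, denoted by $\DD_k(\Om)$, is the supremum of $\int_Gf$ over those $f\in C_c(G)$, $f\gg0$, for which some kernel $K$ of order $k$ satisfies
\begin{equation}\label{feas}
\sum_{(x,y):\,\{x,y\}=S}f(x-y)+\sum_{(A,B):\,A\cup B=S}K(A,B)\le
\begin{cases}1,&\#S=1,\\0,&\#S>1,\end{cases}
\end{equation}
for all $S\in\II_{2k}$.
\end{definition}

This is a translation invariant form of Lasserre's hierarchy \cite{Las}. De Laat and Vallentin \cite{LV} developed that hierarchy for compact packing problems and proved its convergence there. The work closest to ours is that of Cohn and Salmon \cite{CS}, who constructed a Lasserre hierarchy for sphere packings of $\R^d$ and proved that it converges to the optimal density. See also \cite{CLS} for three-point bounds and \cite{Bek} for further convergent hierarchies. Our first theorem extends this kind of convergence to the whole setting of \eqref{BR}.

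\begin{theorem}\label{thm:limit}
For every LCA group $G$, every $\Om$ and every packing $\La$,
$$
\DD(\Om)=\DD_1(\Om)\le\DD_2(\Om)\le\cdots\le\lim_{k\to\infty}\DD_k(\Om)=\frac1{\delta(\Om)}\le\frac1{\dens(\La)} .
$$
If $\Om$ is contained in a $\sigma$-compact set, then some packing gives equality in the last step.
\end{theorem}

Now let $\Om$ be relatively compact. Then it lies in a compactly generated open subgroup $G_0$. Such a subgroup has the form $\R^{d_1}\times\Z^{d_2}\times\Gamma$ with $\Gamma$ compact \cite[Theorem 9.8]{HR}, and we call $d=d_1+d_2$ its \emph{rank}. The relative error at level $k$ is
$$
\ve_k(\Om):=1-\delta(\Om)\DD_k(\Om)\in[0,1].
$$
Our main result describes its size.

\begin{theorem}\label{thm:rate}
Let $G_0$ be a compactly generated open subgroup of $G$ of rank $d$, and consider relatively compact sets $\Om\subset G_0$.
\begin{itemize}
\item[\rm(a)] If $d\le1$, then for every $\Om$ we have $\ve_k(\Om)=0$ for all large $k$.
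\item[\rm(b)] If $d\ge2$, then for every $\Om$ we have $\ve_k(\Om)\le C_\Om\,k^{-1/(d-1)}$ for all $k$.
\item[\rm(c)] If $d\ge2$ and $G$ is not discrete, then there are $\Om$ and $c>0$ such that
$$
\ve_k(\Om)\ge c\,k^{-1/(d-1)}\qquad\text{for all }k.
$$
\item[\rm(d)] If $d\ge2$ and $G$ is discrete, then there are a finite $\Om$ and $C>0$ such that
$$
\ve_k(\Om)\ge k^{-1/(d-1)}(\log k)^{-C}\qquad\text{for infinitely many }k.
$$
\end{itemize}
\end{theorem}

A group has a compactly generated open subgroup of rank at least two exactly when it contains a discrete copy of $\Z^2$. Hence we obtain the following dichotomy.

\begin{corollary}
Every relatively compact $\Om\subset G$ satisfies $\DD_k(\Om)=1/\delta(\Om)$ for some $k$ if and only if $G$ has no discrete subgroup isomorphic to $\Z^2$.
\end{corollary}

We know of no earlier determination of this rate, even in $\R^d$. The obvious argument, which solves the problem exactly on a cube holding $k$ points, gives only $O(k^{-1/d})$. For (a) and (b) we adapt the principle that such hierarchies are exact once the level exceeds the treewidth, see \cite{BO,MM}. For (c) and (d) we build the hard linear systems of Grigoriev \cite{Gri}, Schoenebeck \cite{Sch} and Golowich and Kaufman \cite{GK}, of all sizes at once, into one packing problem. Embedding hard instances in grids is familiar from complexity theory \cite{MS}, and qualitative obstructions for translation invariant problems in the plane were found by Wang and Navascu\'es \cite{WN}. The difficulty here is that a packing need not follow the intended layout, so we must show that no deviation from it gains density.

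Section 2 identifies $\DD_1$ with $\DD$, and Section 3 contains the facts about density that we need. In Section 4 we construct solutions of \eqref{feas}. Sections 5 and 6 construct the examples. The two theorems are deduced in Section 7, which also treats packings by convex bodies and by unions of cubes.

\section{Equivalence of the first level and the Delsarte problem}

\begin{proposition}\label{prop:first}
We have $\DD_1(\Om)=\DD(\Om)$.
\end{proposition}

\begin{proof}
A function admissible for $\DD(\Om)$ satisfies \eqref{feas} with $K=0$.

Conversely, let $(f,K)$ satisfy \eqref{feas} with $k=1$ and $\int f>0$. Then $K(\{x\},\{y\})=g(x-y)$ with $g\in C_c(G)$, $g\gg0$. The function $F=f+g$ satisfies $F(0)\le1$, $F\le0$ off $\Om$, and $\int F\ge\int f$. It remains to move $\supp F_+$ into $\Om$.

Take $0\le v\in C_c(G)$ with $v\gg0$, $v(0)=1$ and $\supp v\subset\Om$. Choose finitely many $x_i$ with $\sum_iv(\cdot-x_i)>0$ on the compact set $E=\supp F\setminus\Om$. The function
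$$
h=\sum_i\big(2v-v(\cdot-x_i)-v(\cdot+x_i)\big)
$$
is positive definite, has integral $0$, is nonpositive off $\supp v$, and is negative on $E$. For $\eta>0$ the support of $(F+\eta h)_+$ therefore lies in $\supp F\cup\supp v$ and misses $E$. So it lies in $\Om$, and $\int f\le(1+\eta h(0))\DD(\Om)$. Let $\eta\to0$.
\end{proof}

\section{Uniform upper density and positive definite functions}

We use the F{\o}lner property of LCA groups \cite[2.6.7]{Rud}: for every compact $C$ and $\eta>0$ there is a compact $V$ of positive measure with $m_G(V+C)\le(1+\eta)m_G(V)$. Consequently, if for some compact $C$
\begin{equation}\label{crit}
\#F\le\alpha\,m_G(F+C)\qquad\text{for all finite packings }F,
\end{equation}
then $\delta(\Om)\le\alpha$. By definition, \eqref{crit} also gives $\dens(\La)\le\alpha$ for every packing $\La$.

\begin{lemma}\label{lem:CS}
Let $f\in C_c(G)$, $f\gg0$, $\int f>0$, and let $\eta>0$. There is a compact set $C$ such that every finitely supported measure $\nu\ge0$ with $\iint f(x-y)\,d\nu(x)\,d\nu(y)\le\nu(G)$ satisfies
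$$
\nu(G)\int_Gf\le(1+\eta)\,m_G(\supp\nu+C).
$$
\end{lemma}

\begin{proof}
Put $T=\supp f$. Choose a compact $P$ of positive measure with $m_G(P+T)\le(1+\eta')m_G(P)$, and let $u=\chi_P/m_G(P)$. Then $\|u(\cdot-t)-u\|_1\le2\eta'$ for $t\in T$, so $\|f*u\|_1\le(1+\eta)\int f$ if $\eta'$ is small.

Let $C=T-P$, $V=\supp\nu+C$ and $g=\chi_V*u$. We have $0\le g\le1$, and $g=1$ on $\supp\nu+T$. The Cauchy--Schwarz inequality for the form defined by $f$ gives
\begin{align*}
\Big(\nu(G)\int f\Big)^2=\Big(\int f*g\,d\nu\Big)^2
&\le\iint f(x-y)\,d\nu\,d\nu\cdot\int g\,(f*g)\\
&\le\nu(G)\,m_G(V)\,(1+\eta)\int f .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:cosets}
Let $G_0$ be an open subgroup, $T$ a set of coset representatives, and $\nu_0\ge0$ a measure on $G_0$. The density of $\nu=\sum_{t\in T}\nu_0(\cdot-t)$ in $G$ is at least the density of $\nu_0$ in $G_0$.
\end{lemma}

\begin{proof}
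Let $C\subset G$ be compact and $\eta>0$. By the F{\o}lner property of the discrete group $G/G_0$, there are finite nonempty $T_1,T_2\subset T$ and a compact $C_0\subset G_0$ with $\#T_2\le(1+\eta)\#T_1$ and $T_1+C\subset T_2+C_0$. For $V\subset G_0$, $V\in\BB$, we get
$$
\frac{\nu(T_1+V)}{m_G(T_1+V+C)}\ge\frac{\nu_0(V)}{(1+\eta)\,m_G(V+C_0)}.
$$
Take the supremum over $V$.
\end{proof}

Note that if $\Om\subset G_0$ and $\La_0\subset G_0$ is a packing, then so is $T+\La_0$.

For a packing $\La$ and $u\in C_c(G)$ write $\La(u)=\sum_{x\in\La}u(x)$. Let $X$ be the set of all packings, the empty one included, with the weakest topology making all maps $\La\mapsto\La(u)$ continuous. This is a compact Hausdorff space. Indeed, if $U$ is a compact neighborhood of $0$ with $U-U\subset\Om$, then
\begin{equation}\label{vol}
N(V)\le m_G(V+U)/m_G(U),
\end{equation}
so the counting measures of packings form a vaguely bounded set. This set is also vaguely closed, because it consists of the Radon measures $\mu\ge0$ such that $\mu(u)\mu(v)=\mu(uv)$ whenever $\supp u-\supp v\subset\Om$. We put $N(u)=\max_{\La\in X}\La(u)$.

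\begin{proposition}\label{prop:delta}
We have $\delta(\Om)=\inf N(u)/\int u$, the infimum being over nonzero $0\le u\in C_c(G)$. Every packing satisfies $\dens(\La)\le\delta(\Om)$. If $\Om$ lies in a $\sigma$-compact set, equality is attained.
\end{proposition}

\begin{proof}
For a finite packing $F$,
$$
\#F\int u=\int_G(F-t)(u)\,dt\le N(u)\,m_G(F-\supp u).
$$
So \eqref{crit} holds with $\alpha=N(u)/\int u$. On the other hand, let $0\le\varphi\in C_c(G)$ have integral $1$. Then $u=\chi_V*\varphi$ satisfies
\begin{equation}\label{smooth}
N(u)\le N(V),\qquad\int u=m_G(V).
\end{equation}
The first two assertions follow.

For the last one we may assume, by Lemma~\ref{lem:cosets}, that $G$ is $\sigma$-compact. Take compact neighborhoods $C_1\subset C_2\subset\cdots$ of $0$ such that every compact set lies in one of them. Take compact sets $V_n$ with $m_G(V_n+C_n)/m_G(V_n)\to1$, and continuous $u_n$ with $\chi_{V_n}\le u_n\le\chi_{V_n+C_1}$. The functions $\phi_n(\La)=\La(u_n)/\int u_n$ on $X$ are uniformly bounded by \eqref{vol}. By the first assertion, each convex combination of them has maximum at least $\delta(\Om)$.

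Separating their convex hull from the open convex set $\{\phi\in C(X):\phi<\delta(\Om)\}$, we find a probability measure $\mu$ on $X$ with $\int\phi_n\,d\mu\ge\delta(\Om)$ for all $n$. By Fatou's lemma, some $\La$ has $\limsup\phi_n(\La)\ge\delta(\Om)$. The test sets $V=V_n+C_1$ show that $\dens(\La)\ge\delta(\Om)$.
\end{proof}

\section{Local decompositions and the extremal problem}

For an open set $W\subset G$, let $\LL(W)$ be the set of continuous functions on $X$ that depend only on $\La\cap W$.

\begin{proposition}\label{prop:cert}
Let $W_j$ be finitely many relatively compact open sets with $N(W_j)\le k/2$. Let $u=\sum_ju_j\ne0$, where $0\le u_j\in C_c(G)$ vanishes off $W_j$. Suppose that for a constant $\lambda$
$$
\lambda-\La(u)=\sum_jg_j(\La)\quad(\La\in X),\qquad\text{where }0\le g_j\in\LL(W_j).
$$
Then $\DD_k(\Om)\ge\lambda^{-1}\int u$.
\end{proposition}

\begin{proof}
The functions $h_{ij}(\La)=\sqrt{\La(u_i)g_j(\La)}$ belong to $\LL(W_i\cup W_j)$ and vanish at $\emptyset$. Moreover,
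$$
\sum_{i,j}h_{ij}(\La)^2=\La(u)\big(\lambda-\La(u)\big).
$$
For a finite packing $A$ put $c_{ij}(A)=\sum_{B\subset A}(-1)^{\#(A\setminus B)}h_{ij}(B)$. If $A$ has a point outside $W_i\cup W_j$, the terms cancel in pairs. Hence $c_{ij}$ vanishes outside $\II_k$. It is continuous on $\II_k$, and $h_{ij}(F)=\sum_{A\subset F}c_{ij}(A)$ for each finite packing $F$. Define
$$
f(x)=\frac1{\lambda\int u}\int_Gu(x+t)u(t)\,dt,\qquad
K(A,B)=\frac1{\lambda\int u}\sum_{i,j}\int_Gc_{ij}(A-t)c_{ij}(B-t)\,dt .
$$
Then $f\gg0$, $\int f=\lambda^{-1}\int u$, and $K$ is a kernel of order $k$. For every finite packing $F$,
$$
\sum_{x,y\in F}f(x-y)+\sum_{A,B\subset F}K(A,B)=\frac1{\lambda\int u}\int_G\lambda\,(F-t)(u)\,dt=\#F.
$$
M\"obius inversion now gives \eqref{feas}, with equality.
\end{proof}

The decompositions will come from the next lemma. It is an analogue of a splitting lemma used in sparse polynomial optimization \cite{GNS}.

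\begin{lemma}\label{lem:split}
Let $U,V$ be open sets such that $(U\setminus V)-(V\setminus U)$ misses $\Om$. If $g\in\LL(U)$, $h\in\LL(V)$ and $g+h>0$ on $X$, then $g-\phi>0$ and $h+\phi>0$ for some $\phi\in\LL(U\cap V)$.
\end{lemma}

\begin{proof}
Suppose that $\La$ and $\La'$ agree on $U\cap V$. Then $(\La\cap U)\cup(\La'\cap V)$ is a packing, which agrees with $\La$ on $U$ and with $\La'$ on $V$. Hence $g(\La)+h(\La')>0$.

The map $r(\La)=(\La(v))_{v\in C_c(U\cap V)}$ is continuous from $X$ onto a compact Hausdorff space $Y$, and its fibers are the classes of packings that agree on $U\cap V$. So for each $y\in Y$ there is a constant $c_y$ with $-h<c_y<g$ on $r^{-1}(y)$. By compactness the same holds on $r^{-1}(O_y)$ for an open neighborhood $O_y$ of $y$. Take a finite partition of unity $(\psi_y)$ subordinate to these neighborhoods, and put $\phi=\sum_yc_y\,\psi_y\circ r$.
\end{proof}

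From now on $G_0=\R^{d_1}\times\Z^{d_2}\times\Gamma$ is an open subgroup of rank $d$. We regard $\Z^d$ as a subgroup of $G_0$. Let $\pi:G_0\to\R^d$ be the projection, let $\|x\|$ be the maximum norm of $\pi(x)$, and put $Q_L=\pi^{-1}([0,L)^d)$ for $L\in\N$. As $\ve_k$ does not depend on the normalization of $m_G$, we assume that $m_G(Q_L)=L^d$. The density of a measure $\nu_0$ on $G_0$ is then at least $\limsup_L\nu_0(Q_L)/L^d$.

\begin{proposition}\label{prop:rate}
Let $d\ge1$, $R,L\in\N$ and $\Om\subset\{x\in G_0:\|x\|<R\}$. Then
$$
\ve_k(\Om)\le dR/L\qquad\text{whenever}\quad k\ge4R(L+2)^{d-1}N(Q_1).
$$
\end{proposition}

\begin{proof}
If $F\subset Q_L$ is a packing, so is $F+(L+R)\Z^d$. By Lemma~\ref{lem:cosets} and Proposition~\ref{prop:delta},
\begin{equation}\label{periodic}
\delta(\Om)\ge N(Q_L)/(L+R)^d .
\end{equation}
Take $u$ as in \eqref{smooth} for $V=Q_L$, vanishing off $O=\pi^{-1}((-1,L+1)^d)$. Let $\lambda>N(Q_L)$. Writing $x_1$ for the first coordinate of $\pi(x)$, put
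$$
W_j=\{x\in O:|x_1-jR|<R\},\qquad u_j(x)=u(x)\,(1-|x_1/R-j|)_+ .
$$
Only finitely many $j\in\Z$ matter, and $u=\sum u_j$. Each $W_j$ is covered by $2R(L+2)^{d-1}$ translates of $Q_1$, so $N(W_j)\le k/2$.

We construct successively functions $\phi_j\in\LL(W_j)$ with
$$
\phi_j(\La)-\sum_{i\ge j}\La(u_i)>0\qquad(\La\in X),
$$
beginning with the constant $\lambda$. Given $\phi_j$, let $U=W_j$ and $V=\bigcup_{i>j}W_i$. We have $x_1\le jR$ on $U\setminus V$ and $x_1\ge(j+1)R$ on $V\setminus U$, while $U\cap V\subset W_{j+1}$. Apply Lemma~\ref{lem:split} to $g=\phi_j-\La(u_j)$ and $h=-\sum_{i>j}\La(u_i)$. It yields $\phi_{j+1}$, and the function $g_j=\phi_j-\La(u_j)-\phi_{j+1}$ is positive and belongs to $\LL(W_j)$. For the last index take $g_j=\phi_j-\La(u_j)$.

The sum of the $g_j$ is $\lambda-\La(u)$. Applying Proposition~\ref{prop:cert} and letting $\lambda\to N(Q_L)$, we get $\DD_k(\Om)\ge L^d/N(Q_L)$. Together with \eqref{periodic} this gives $\delta(\Om)\DD_k(\Om)\ge(1+R/L)^{-d}\ge1-dR/L$.
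\end{proof}

\section{Lattice models and packing}\label{sec:models}

In this section and the next, $d\ge2$. A \emph{model} consists of a set $\St$ of states, a bounded weight function $b:\St\to\Z$, and relations $R_e\subset\St\times\St$ for $e\in\Z^d$, $\|e\|=1$, with $R_{-e}=R_e^{-1}$. Relations that we do not specify are taken to be all of $\St\times\St$. The model is \emph{finite} if $\St$ is finite. It is \emph{compact} if $\St$ is homeomorphic to a closed subset of $\{0,1\}^\N$, the relations are closed, and $b$ is continuous.

A \emph{pattern} on $S\subset\Z^d$ is a family of states $(a_z)_{z\in S}$ with $(a_z,a_{z+e})\in R_e$ whenever $z,z+e\in S$ and $\|e\|=1$. Edges, paths and connectedness in $\Z^d$ always refer to the steps $\pm e_1,\dots,\pm e_d$. Let $\partial S$ be the number of edges with exactly one end in $S$. The model is \emph{balanced} if for some $C_0>0$
\begin{equation}\label{bal}
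\sum_{z\in S}b(a_z)\le C_0\,\partial S\qquad\text{for every pattern on a finite set }S.
\end{equation}
It suffices to check this for connected $S$.

A balanced model has no periodic pattern of positive mean weight. The next definition expresses that low degree arguments cannot detect this. A \emph{pseudo-expectation of level $r$} is a linear functional $\PE$ on the functions on $\{\pm1\}^n$ such that $\PE1=1$ and $\PE p^2\ge0$ for all polynomials $p$ of degree at most $r$.

\begin{definition}
A model has gain $\gamma$ at level $k$ if there are $n,q\in\N$, a pseudo-expectation $\PE$ of level $2qk$, and patterns $a^\xi$ on $\Z^d$, $\xi\in\{\pm1\}^n$, with the following properties. The patterns have a common period lattice, each state $a_z^\xi$ depends on at most $q$ coordinates of $\xi$, and the mean value of $\PE\,b(a_z^\xi)$ over $z$ is $\gamma$.
\end{definition}

\begin{proposition}\label{prop:encode}
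Consider a balanced model. Assume that it is finite, or that it is compact and $G$ is not discrete. Then there are a relatively compact $\Om\subset G_0$ and $w>0$ such that $\ve_k(\Om)\ge\gamma/(w+\gamma)$ whenever the model has gain $\gamma>0$ at level $k$.
\end{proposition}

\begin{proof}
We shall represent a site in state $a$ by a cluster of $w+b(a)$ points. Here $w$ is an integer with $w>\max|b|$ and $w\ge2dC_0+2^{d+1}$.

\medskip
1) \emph{The set $\Om$.} Let $T$ be the compact space of \emph{particles}
$$
t=(c,i,a),\qquad c\in(\Z/5\Z)^d,\quad a\in\St,\quad1\le i\le w+b(a).
$$
Call $(c,i)$ the \emph{type} of $t$. There is a continuous map $\theta:T\to G_0$ with the following Sidon type property.
\begin{itemize}
\item[(S)] Let $s\le3$, and let $t_r,t_r'$ have different types for each $r\le s$. If $\sum_r(\theta(t_r')-\theta(t_r))=0$, then $(t_r')$ is a permutation of $(t_r)$.
\end{itemize}
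If $T$ is finite, send the $l$-th particle to $10^le_1$.

Otherwise $G_0$ has a closed, non-discrete, metrizable subgroup \cite[2.5.5]{Rud}. Let $\rho$ be an invariant metric on it. Choose elements $g_n\ne0$ of this subgroup with $\rho(g_{n+1},0)\le\rho(g_n,0)/3$ and with $g_1$ close to $0$. The map $(\sigma_n)\mapsto\sum\sigma_ng_n$ is then continuous and injective on $\{0,1\}^\N$, with values in $\{\|x\|<1/6\}$. Number the types by $l$, and split $\N$ into infinite sets, one for each type. We obtain continuous maps $\psi_l:\St\to\{\|x\|<1/6\}$ such that $(a_l)_l\mapsto\sum_l\psi_l(a_l)$ is injective. Put $\theta(t)=10^le_1+\psi_l(a)$ for a particle of type $l$ and state $a$.

In the situation of (S) the terms $10^le_1$ must cancel, so the $t_r$ and the $t_r'$ have the same multiset of types. No type is repeated, since otherwise $s\le3$ would force some $t_r$ and $t_r'$ to have the same type. Injectivity now proves (S).

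Fix an integer $M\ge100\max\|\theta\|$. For $t=(c,i,a)$, $t'=(c',i',a')$ and $z\in\Z^d$, call the triple $(t,t',z)$ \emph{allowed} if $\|z\|\le4$, $z\equiv c'-c\pmod5$, and in addition
$$
a=a'\text{ and }i\ne i'\quad\text{if }z=0,\qquad\qquad(a,a')\in R_z\quad\text{if }\|z\|=1 .
$$
In that case $t$ and $t'$ have different types, and $(t',t,-z)$ is allowed too. The set
$$
E=\{Mz+\theta(t')-\theta(t):\ (t,t',z)\text{ allowed}\}
$$
is compact and symmetric, and $0\notin E$ by (S). We define
$$
\Om=\{x\in G_0:\|x\|<4M\}\setminus E .
$$

\medskip
2) \emph{Local structure of packings.} Let $F\subset G_0$ be a packing of diameter less than $4M$ with $\#F\ge3$. For distinct $x,y\in F$ we have $y-x=Mz+\theta(t')-\theta(t)$ for an allowed triple, which is unique by (S). Put $[x,y]=t'-t$, an element of the free Abelian group generated by $T$. By (S) again, $[x,y]+[y,y']=[x,y']$ for distinct $x,y,y'$.

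Fix $x_0\in F$ and write $[x_0,y]=h_y-l_y$ with $h_y,l_y\in T$. For $y\ne y'$, the difference of two such expressions is again a difference of two distinct generators. So exactly one of the equalities $h_y=h_{y'}$ and $l_y=l_{y'}$ holds. It follows that either all $l_y$ coincide or all $h_y$ coincide, but not both. Thus there are a unique sign $\sigma$ and unique particles $t_x$, $x\in F$, with
$$
[x,y]=\sigma(t_y-t_x)\qquad(x\ne y).
$$
The \emph{centers} $p_x=x-\sigma\theta(t_x)$ then satisfy
\begin{equation}\label{centers}
p_y-p_x=\sigma Mz,\qquad\text{where }(t_x,t_y,z)\text{ is allowed}.
\end{equation}
By uniqueness, these data do not change when we pass to a subset with at least three points.

\medskip
3) \emph{The packing density is at most $w/M^d$.} Let $F\subset Q_L$ be any packing. Two of its points are at distance at most $M/50$ or at least $49M/50$. So $F$ splits into clusters of diameter at most $M/50$. Call a cluster \emph{heavy} if it has at least three points, and \emph{light} otherwise.

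By 2), the points of a heavy cluster have a common sign, center and state $a$, and there are at most $w+b(a)$ of them. Different heavy clusters have different centers. If two centers are at distance at most $3M$, then 2) applies to the union of the two clusters. In that case their signs agree and \eqref{centers} holds.

Let $P$ be the set of centers of heavy clusters, let $P'=(P+\{\pm Me_1,\dots,\pm Me_d\})\setminus P$, and let $\ell$ be the number of light clusters. A component of $P$ under the steps $\pm Me_i$ has the form $p_0+\sigma MS$, and its states form a pattern on $S$. Every boundary edge of $S$ leads to a point of $P'$, and each point of $P'$ is reached at most $2d$ times in total. By \eqref{bal},
\begin{equation}\label{count}
\#F\le w\,\#P+2dC_0\,\#P'+2\ell .
\end{equation}

Distinct points of $P\cup P'$ are at distance at least $M$. Otherwise the associated centers would be at distance less than $3M$, and by \eqref{centers} the two points would differ by an element of $M\Z^d$, which is impossible. So the open cubes of side $M$ around their projections are disjoint. Next pick one point in each light cluster. The open cubes of side $M/2$ around their projections are disjoint from each other and from the cubes belonging to $P$. All these cubes lie in a cube of side $L+4M$. With $v=(L/M+4)^d$ we obtain
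$$
\#P'\le v-\#P,\qquad\ell\le2^d(v-\#P).
$$
Now \eqref{count} and the choice of $w$ give $\#F\le wv$. Letting $L\to\infty$, we conclude that $\delta(\Om)\le w/M^d$.

\medskip
4) \emph{The estimate of $\DD_k$.} Suppose that $a^\xi$ and $\PE$ give gain $\gamma$ at level $k$. For each $\xi$ the points
$$
Mz+\theta(z\bmod5,\,i,\,a_z^\xi),\qquad z\in\Z^d,\quad1\le i\le w+b(a_z^\xi),
$$
are distinct and form a packing. Copy it to all cosets of $G_0$, using fixed representatives, and call the result $\La^\xi$. For a finite set $S\subset G$, let $I_S(\xi)$ be $1$ if $S\subset\La^\xi$ and $0$ otherwise. This function has degree at most $q\,\#S$, and it vanishes unless $S$ is a packing. Since $I_S=I_S^2$, we have $\PE I_S\ge0$ for $\#S\le2k$. Let $\nu$ be the measure with mass $\PE I_x$ at each point $x$. It is nonnegative, its support is locally finite, and $\overline D(\nu)\ge(w+\gamma)/M^d$ by Lemma~\ref{lem:cosets}.

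Let $(f,K)$ satisfy \eqref{feas} with $\int f>0$, and let $V\in\BB$. Multiply \eqref{feas} by $\PE I_S$ and sum over $S\subset V$. Only finitely many terms are nonzero, and we get
$$
\sum_{x,y\in V}f(x-y)\,\PE(I_xI_y)+\sum_{A,B\subset V}K(A,B)\,\PE(I_AI_B)\le\nu(V).
$$
The matrices $(\PE(I_AI_B))_{A,B}$ and $(\PE(I_xI_y)-\PE I_x\,\PE I_y)_{x,y}$ are positive semidefinite. Therefore $\iint_{V\times V}f(x-y)\,d\nu\,d\nu\le\nu(V)$. Lemma~\ref{lem:CS}, applied to all restrictions $\nu|_V$, gives $\overline D(\nu)\int f\le1$. Hence $\DD_k(\Om)\le M^d/(w+\gamma)$. Together with 3) this yields $\delta(\Om)\DD_k(\Om)\le w/(w+\gamma)$.
\end{proof}

\section{Linear equations and lattice models}

A \emph{system} is a list of $m$ equations in variables $\xi_1,\dots,\xi_n\in\{\pm1\}$, each prescribing the product of some of the variables. Consider a sequence of systems $\Sigma_j$ with $n_j$ variables and $m_j\to\infty$ equations. We call it \emph{hard} if for some integer $\kappa$ and all $j$:
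\begin{itemize}
\item[(H1)] $n_j\le\kappa m_j$, each equation has at most $\kappa$ variables, and each variable occurs in at most $\kappa$ equations;
\item[(H2)] every assignment violates at least $m_j/\kappa$ equations;
\item[(H3)] some pseudo-expectation of level $\lfloor m_j/\kappa\rfloor$ gives each of the $m_j$ products its prescribed value.
\end{itemize}
We quote two results.

\begin{proposition}[Grigoriev \cite{Gri}, Schoenebeck \cite{Sch}]\label{prop:GS}
There is a hard sequence with $m_j\asymp j$.
\end{proposition}

More precisely, the cited theorem concerns a random system of $\Delta n$ equations with three variables each, where $\Delta$ is a large constant. With probability tending to $1$, every assignment violates a quarter of the equations, and a pseudo-expectation as in (H3) exists at a level linear in $n$. To obtain (H1), delete the equations containing a variable with more than $\kappa$ occurrences. Their expected proportion is $O(\Delta/\kappa)$. So for large $\kappa$, with probability at least $1/2$, at most one eighth of the equations are lost.

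\begin{proposition}[Golowich and Kaufman {\cite[Theorems 4 and 7]{GK}}]\label{prop:GK}
There is a strongly explicit hard sequence. That is, one algorithm computes $n_j$, $m_j$ and any prescribed equation of $\Sigma_j$ in time $(\log m_j)^{O(1)}$.
\end{proposition}

These are the systems $H_Z^{\top}y=\mathbf 1$ over $\mathbb F_2$ attached to the planted quantum Tanner codes of \cite{GK}. The degree bounds in (H1) are the LDPC property of those codes.

To lay out a system in a cube we use paths through random intermediate points, as in \cite{VB}. Put $B=\{0,\dots,L-1\}^d$ and $\Phi=\{z\in B:z_d=0\}$.

\begin{lemma}\label{lem:route}
Let pairs $(x,y)\in\Phi\times\Phi$ be given, with all $x$ distinct and all $y$ distinct. They can be joined by simple paths in $B$ so that every site lies on at most $4d^2$ paths.
\end{lemma}

\begin{proof}
Treat the pairs one at a time. Choose $u\in\Phi$ and $h\in\{0,\dots,2dL-1\}$ uniformly at random. From $x$ go vertically to the height $h\bmod L$, and then change the coordinates $1,\dots,d-1$, in this order, into those of $u$. Label the $i$-th horizontal segment by $(h,u_1,\dots,u_{i-1},x_{i+1},\dots,x_{d-1})$. Do the same from $y$, and join the two paths. This gives $2(d-1)$ kinds of labels.

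At most $L^i$ earlier pairs have the same $x_{i+1},\dots,x_{d-1}$. For each of them, the $i$-th labels agree with probability $1/(2dL^i)$. The same holds for $y$. As $2(d-1)/(2d)<1$, some choice repeats no earlier label of the same kind. In the end a site lies on at most two vertical segments, and on at most $2d$ horizontal segments of each kind. Finally, erase loops.
\end{proof}

For $S\subset B$, let $\partial_BS$ be the number of edges between $S$ and $B\setminus S$. Pairing points of $\Phi\cap S$ with points of $\Phi\setminus S$, we deduce that
\begin{equation}\label{trace}
\min\{\#(\Phi\cap S),\ \#(\Phi\setminus S)\}\le4d^2\,\partial_BS .
\end{equation}

\begin{proposition}\label{prop:model}
For every hard sequence there are a balanced model $\MM$ and $c>0$ such that, for each $j$, the model has gain at least $c\,m_j^{-1/(d-1)}$ at all levels $k\le cm_j$.
\end{proposition}

\begin{proof}
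For the system $\Sigma_j$ take $L=L_j=\lceil(n_j+m_j)^{1/(d-1)}\rceil$. Give each variable and each equation its own site of $\Phi$, in lexicographic order, and call this site its \emph{home}. Put $q=4d^2\kappa$.

A state is a quadruple $(j,p,J,\zeta)$. Here $p\in B$, and $J$ is a set of at most $q$ \emph{wires} $(v,r,e)$, where $v$ is a variable of $\Sigma_j$. For each wire we require one of two alternatives:
\begin{itemize}
\item $r=0$, $e=0$, and $p$ is the home of $v$;
\item $1\le r\le L^d$, $e\in\{\pm e_1,\dots,\pm e_d\}$, and $p+e\in B$.
\end{itemize}
The component $\zeta$ assigns a sign to each variable occurring in $J$. If $p$ is the home of an equation, all its variables must occur in $J$. The weight is then $1$ if $\zeta$ satisfies the equation, and $-\kappa$ if it does not. All other states have weight $0$.

Let $e=\pm e_i$. The states $a=(j,p,J,\zeta)$ and $a'=(j',p',J',\zeta')$ are in the relation $R_e$ if $j=j'$, $p'\equiv p+e\pmod L$, and wires are continued. The last condition means that for each wire $(v,r,e)\in J$ there is a wire $(v,r-1,\cdot)\in J'$, and $\zeta'_v=\zeta_v$. The same must hold with $(a,a',e)$ replaced by $(a',a,-e)$.

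\smallskip
\emph{The model is balanced.} In a pattern on a connected set, $j$ is constant, and after a translation we have $p\equiv z\pmod L$ at each site $z$. Cut the set into its intersections with the cubes $B+Ly$, $y\in\Z^d$. It then suffices to bound the weight of such a pattern on a set $S\subset B$ by a constant times $\partial_BS$.

Let $\xi^*_v$ be the sign of $v$ at its home, if that site is in $S$ and assigns one, and let $\xi_v^*=1$ otherwise. Call a variable \emph{cut} if it occurs at a site of $S$ adjacent to $B\setminus S$. At most $\kappa q\,\partial_BS$ equations contain a cut variable. Consider any other equation with home in $S$. Its wires can be followed inside $S$ to the homes of its variables, so its weight is the one determined by $\xi^*$. By (H2), the weights determined by $\xi^*$ for all $m_j$ equations have sum at most $0$. Therefore
$$
\sum_{z\in S}b(a_z)\le(\kappa+1)\kappa q\,\partial_BS+\kappa\,\#(\Phi\setminus S).
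$$
The sum is also at most $\#(\Phi\cap S)$. Now \eqref{trace} proves \eqref{bal}, with $C_0$ independent of $j$.

\smallskip
\emph{The gain.} By (H1) and K\H{o}nig's theorem, the incidence graph of equations and variables is a union of $\kappa$ matchings. By Lemma~\ref{lem:route}, we can join the home of each equation to the homes of its variables with at most $q$ paths through any site. Each path defines one wire at each of its sites, with $r$ the remaining length and $e$ the next step.

For $\xi\in\{\pm1\}^{n_j}$ take all signs from $\xi$, and repeat the result $L\Z^d$-periodically. This is a pattern $a^\xi$ in which each state depends on at most $q$ variables. By (H3), $\PE\,b(a_z^\xi)=1$ at the home of each equation. So the gain is $m_j/L_j^d$ at all levels $k\le m_j/(2q\kappa)$.
\end{proof}

The model $\MM$ has countably many states. To apply Proposition~\ref{prop:encode}, we make it compact or finite.

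\begin{lemma}\label{lem:compact}
Proposition~\ref{prop:model} holds with a compact model.
\end{lemma}

\begin{proof}
Let $Z=\{\pm1\}^q$. A \emph{local rule} $\rho$ consists of a function $b_\rho:Z\to\{-\kappa,0,1\}$ and relations $R_{\rho,1},\dots,R_{\rho,d}$ on $Z$. There are finitely many local rules. Let $C_0$ be the constant of $\MM$. Let $Y$ be the set of all maps $\omega$ from $\Z^d$ to the local rules such that
$$
\sum_{z\in S}b_{\omega(z)}(s_z)\le C_0\,\partial S
$$
for every finite $S$ and every $s:S\to Z$ with $(s_z,s_{z+e_i})\in R_{\omega(z),i}$ whenever $z,z+e_i\in S$. The set $Y$ is closed and shift invariant.

Take $Y\times Z$ as the set of states, with weight $b_{\omega(0)}(s)$. Let $(\omega,s)$ and $(\omega',s')$ be in the relation $R_{e_i}$ if $\omega'=\omega(\cdot+e_i)$ and $(s,s')\in R_{\omega(0),i}$. This model is compact. It is balanced, because a pattern on a connected set uses only the shifts of one $\omega\in Y$.

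For fixed $j$, write the patterns of the preceding proof as $a_z^\xi=\alpha_z(s_z^\xi)$. Here $s_z^\xi\in Z$ lists the signs of the variables present at $z$, padded with ones, and $\alpha_z$ maps $Z$ to states of $\MM$, ignoring the padding. Pulling back the weights and relations of $\MM$ by the maps $\alpha_z$ gives a periodic $\omega_j$. It belongs to $Y$ since $\MM$ is balanced. The patterns $z\mapsto(\omega_j(\cdot+z),s_z^\xi)$ have the same gain as before.
\end{proof}

The next lemma uses the classical simulation of a computation inside macro-tiles, see e.g.\ \cite{DRS}. What has to be checked is that \eqref{bal} survives.

\begin{lemma}\label{lem:finite}
For the sequence of Proposition~\ref{prop:GK} there are a finite balanced model and $c,C>0$ such that, for all large $j$, the model has gain at least $m_j^{-1/(d-1)}(\log m_j)^{-C}$ at all levels $k\le cm_j$.
\end{lemma}

\begin{proof}
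Write the states of $\MM$ as binary words. Fix a Turing machine with one tape, infinite to the right. Its input has $d+1$ tracks holding words $a,a^1,\dots,a^d$, each read up to the first blank, and a number $\beta\in\{-\kappa,0,1\}$ in the first cell. It accepts precisely when the words are states of $\MM$, $(a,a^l)\in R_{e_l}$ for all $l$, and $b(a)=\beta$. By strong explicitness, it can be chosen to accept the inputs coming from the patterns $a^\xi$ of $\Sigma_j$ in $(\log m_j)^{O(1)}$ steps.

A state of the new model has three layers. All the rules below concern one site or two sites at distance $1$. We write $\mathbf 1=(1,\dots,1)$.
\begin{itemize}
\item \emph{Marks.} For each $i\le d$ a site may have a lower mark $i$ and an upper mark $i$. It may also be marked as diagonal. The marks of index $i$ agree at $z$ and $z+e_l$ for $l\ne i$. A site $z$ has upper mark $i$ if and only if $z+e_i$ has lower mark $i$. A site with all lower marks is a \emph{root}, and roots are diagonal. A diagonal site $z$ has all upper marks or none, and in the latter case $z+\mathbf 1$ is diagonal.
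\item \emph{Registers.} A site has $d$ registers, each holding one input letter. At a diagonal site they are all equal. Let $l\ne i$. If $z$ has no upper mark $l$, register $i$ agrees at $z$ and $z+e_l$. If it has this mark, the track $a^l$ of register $i$ at $z$ agrees with the track $a$ of register $i$ at $z+e_l$.
\item \emph{Computation.} The sites having the lower marks $3,\dots,d$ carry the usual space-time diagram of the machine, with tape direction $e_1$ and time direction $e_2$. Each cell also stores its two tape neighbors, so that the rules concern pairs of sites. The diagram ends at the marks of index $1$ and $2$. At lower mark $2$ the tape equals register $1$, and the head starts at the root. At upper mark $2$ the head may only be in the accepting state.
\end{itemize}
A root has the weight $\beta$ stored in its registers. All other sites have weight $0$.

Consider a pattern on a finite set $S$, and a root $z$. Let $s$ be maximal such that the cube $P_z=z+\{0,\dots,s-1\}^d$ lies in $S$ and no site $z+t\mathbf 1$ with $0\le t<s-1$ has an upper mark. Inside $P_z$ the marks of index $i$ depend only on the $i$-th coordinate, and lower mark $i$ occurs exactly where this coordinate is $z_i$. So $z$ can be recovered from any site of $P_z$, and the cubes $P_z$ are disjoint.

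Call $P_z$ \emph{complete} if its last site $z+(s-1)\mathbf 1$ has the upper marks. If $P_z$ is incomplete, then $z+\{0,\dots,s\}^d\not\subset S$. In this case some boundary edge of $S$ has both ends within distance $1$ of $P_z$. Hence there are at most $3^d\partial S$ incomplete cubes.

In a complete cube all registers spell the same word, and the machine accepts this word. Thus the cube carries a state of $\MM$ whose weight is that of the root. Suppose that $P_z$ is complete, of side $s$, and that $z+se_l$ is also the root of a complete cube. Comparing marks along the common face shows that the two sides are equal. The register rule then shows that the two states are in the relation $R_{e_l}$. So each component of complete cubes under this adjacency is a pattern of $\MM$ on a finite set $S^*\subset\Z^d$.

Exactly half of the boundary edges of $S^*$ leave it in a positive direction $e_l$. For such an edge, the site $z+se_l$ either lies outside $S$, or is a root by the rules on marks, and then its cube is incomplete. For fixed $l$, different cubes give different sites $z+se_l$. Summing over the components, we get
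$$
\sum\partial S^*\le2(1+d\,3^d)\,\partial S .
$$
The total weight is at most $C_0\sum\partial S^*+3^d\partial S$, so the new model is balanced.

Finally, for $\Sigma_j$ choose $s=(\log m_j)^{O(1)}$ larger than the input lengths and running times. Replace each site of $a^\xi$ by a complete cube of side $s$. Each new state depends on at most $(d+1)q$ variables. The gain is $m_j/(sL_j)^d$ at all levels $k\le m_j/(2(d+1)q\kappa)$.
\end{proof}

\section{The packing density and the Delsarte constants of higher order}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
The first equality is Proposition~\ref{prop:first}. Extending kernels by zero shows that $\DD_k\le\DD_{k+1}$.

Let $(f,K)$ satisfy \eqref{feas} with $\int f>0$, and let $F$ be a finite packing. Sum \eqref{feas} over $S\subset F$. As $K$ is positive semidefinite, we get $\sum_{x,y\in F}f(x-y)\le\#F$. By Lemma~\ref{lem:CS}, condition \eqref{crit} holds with $\alpha=(1+\eta)/\int f$ for every $\eta>0$. Hence $\DD_k(\Om)\le1/\delta(\Om)$.

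Conversely, let $0\le u\in C_c(G)$, $u\ne0$. Apply Proposition~\ref{prop:cert} with the single set $W_1=\{u>0\}$ and with $\lambda=N(u)$. It gives $\DD_k(\Om)\ge\int u/N(u)$ for large $k$. All remaining assertions follow from Proposition~\ref{prop:delta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
(a) If $d=0$, then $G_0$ is compact. Lemma~\ref{lem:cosets} and Proposition~\ref{prop:delta} give $\delta(\Om)\ge N(G_0)/m_G(G_0)$, and we apply Proposition~\ref{prop:cert} with $u=\chi_{G_0}$. If $d=1$, the condition on $k$ in Proposition~\ref{prop:rate} does not involve $L$, and we let $L\to\infty$.

(b) For large $k$, apply Proposition~\ref{prop:rate} with $L\asymp k^{1/(d-1)}$.

(c) Apply Proposition~\ref{prop:encode} to the compact model that Lemma~\ref{lem:compact} provides for the sequence of Proposition~\ref{prop:GS}. This fixes $\Om$. Given $k$, choose $j$ with $k\le cm_j$ and $m_j=O(k)$. The gain at level $k$ is then at least a constant times $k^{-1/(d-1)}$.

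(d) Apply Proposition~\ref{prop:encode} to the model of Lemma~\ref{lem:finite}, and take $k=\lfloor cm_j\rfloor$.
\end{proof}

For convex bodies the estimate is uniform. Let $H\subset\R^d$ be a nonempty bounded open convex set. By Auerbach's lemma, after a linear change of variables we have $(-1,1)^d\subset H-H\subset(-d,d)^d$. So Proposition~\ref{prop:rate} applies with $R=d$ and $N(Q_1)=1$.

\begin{corollary}
Let $\Delta(H)=|H|\,\delta(H-H)$ be the translative packing density of such a set $H$, for instance a ball. If $L\in\N$ and $k\ge4d(L+2)^{d-1}$, then
$$
\Big(1-\frac{d^2}L\Big)\frac{|H|}{\DD_k(H-H)}\le\Delta(H)\le\frac{|H|}{\DD_k(H-H)} .
$$
\end{corollary}

The exponent in Theorem~\ref{thm:rate} cannot be improved by restricting to difference sets, that is, to actual packings of a body.

\begin{corollary}
For each $d\ge2$ there are a finite union $H\subset\R^d$ of open unit cubes and $C>0$ such that $\ve_k(H-H)\ge k^{-1/(d-1)}(\log k)^{-C}$ for infinitely many $k$.
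\end{corollary}

\begin{proof}
Carry out the construction of Proposition~\ref{prop:encode} in $\Z^d$ for the model of Lemma~\ref{lem:finite}, with $\theta$ fixed and $M$ large. Let $Z$ consist of $E$ and all vectors $Mz+\theta(t')-\theta(t)$ with $5\le\|z\|\le8$. This set is symmetric and disjoint from $\Om$, and $\#Z$ is bounded independently of $M$. It contains all nonzero differences of norm less than $8M$ of each packing $\La^\xi$.

Choose a uniformly random subset $H_0$ of $\{0,\dots,8M-1\}^d$, and put
$$
H_1=\{h\in H_0:(h+Z)\cap H_0=\emptyset\}.
$$
Then $H_1-H_1$ misses $Z$. If $x\in\Om$ and $h,h+x$ lie in the cube, the event $h,h+x\in H_1$ has probability at least $4^{-1-\#Z}$. For each $x$ we can select $cM^d$ such events that depend on disjoint sets of sites, with $c>0$ independent of $M$. As $\#\Om\le(8M)^d$, for large $M$ some choice gives $\Om\subset H_1-H_1$.

Let $H=H_1+(0,1)^d$. Taking integer parts maps each $(H-H)$-packing injectively onto an $\Om$-packing, so $\delta(H-H)\le w/M^d$. The sets $\La^\xi$ are $(H-H)$-packings in $\R^d$. Thus part 4) of the proof of Proposition~\ref{prop:encode} applies without change.
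\end{proof}

\begin{remark}\rm
We do not know whether the logarithm in Theorem~\ref{thm:rate}(d) can be removed. It enters only through the side of the cubes in Lemma~\ref{lem:finite}. Our examples are not convex, so they do not exclude faster convergence for convex bodies.
\end{remark}

\end{document}
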